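\documentclass[11pt]{amsart}
\usepackage{amsthm,amssymb,amsmath}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\numberwithin{equation}{section}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\PP}{{\mathbb P}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\inte}{\operatorname{int}}

\begin{document}

\title[The exterior foliation of a convex body]{\bf An Elementary Proof of the Exterior Foliation Theorem for Real Convex Bodies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the theorem of Burns, Levenberg and Ma`u that the exterior of a real convex body with unique extremal ellipses is continuously foliated by analytic disks on which the Siciak-Zaharjuta extremal function is harmonic. The extremal function is computed on each disk by means of explicit polynomials, the Taylor coefficients of a function with positive real part. A single linear identity then shows that the disks fill the exterior and do not meet. The same identity gives the known foliations for symmetric bodies and for arbitrary planar bodies.
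\end{abstract}

\maketitle

\section{\bf Introduction.}

Let $L(\CC^n)$ be the class of plurisubharmonic functions $u$ on $\CC^n$ for which $u(z)-\log^+|z|$ is bounded above. The Siciak-Zaharjuta extremal function and the Robin function of a compact set $K\subset\CC^n$ are
$$V_K(z):=\sup\{u(z): u\in L(\CC^n),\ u|_K\le 0\},$$
$$\rho_K(w):=\limsup_{|\lambda|\to\infty}\,[V_K(\lambda w)-\log|\lambda|],$$
and we put $K_\rho:=\{\rho_K\le0\}$. Throughout, $K$ is a convex body in $\RR^n\subset\CC^n$: it is compact and convex, and its interior $\inte K$ in $\RR^n$ is not empty. Then $V_K$ solves the homogeneous complex Monge-Amp\`ere equation off $K$, and one looks for a foliation of the exterior by holomorphic curves along which $V_K$ is harmonic.

For $K=-K$ such a foliation was found by Lundin \cite{lun} and Baran \cite{bar}. For general $K$, Burns, Levenberg and Ma`u showed in \cite{blm05} that each exterior point lies on a complexified ellipse along which $V_K$ is harmonic. In \cite{blm} they identified these curves with the inscribed ellipses that are largest for their eccentricity and orientation. Their main theorem \cite[Theorem 8.1]{blm} says that if these extremal ellipses are unique, then the Robin exponential map $F_K$, which is assembled from them, is a homeomorphism of $\CC\PP^n\setminus K_\rho$ onto $\CC\PP^n\setminus K$. In the plane they removed the uniqueness hypothesis by choosing the centers of the ellipses canonically \cite[Theorem 10.2]{blm}.

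The proof in \cite{blm} approximates $K$ by strictly convex domains in $\CC^n$, extends Lempert's theory \cite{lem1}, \cite{lem2} across the hyperplane at infinity, and passes to the limit. Disjointness of the leaves is then checked case by case, according to how two lines or conics can meet. The closest later work known to us is that of Ma`u \cite{mau}, who reproved the existence of the ellipses without Lempert theory. He starts from the explicit extremal function of the real ball and transfers it to the simplex by the square map. An induction on the number of facets gives the ellipses, and the foliation, for polytopes in general position, and an approximation argument gives the ellipses for general bodies.

In this paper we prove the main theorem of \cite{blm}, with the variational description of its leaves, by working directly on $K$. There is no approximation, no division into cases, and no appeal to a known extremal function. Beyond the definitions above, we use only separation of convex sets in $\RR^n$ and elementary function theory in the unit disk $\triangle$.

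Section 2 sets up the variational problem and records its optimality condition. This condition is the standard one for containment under homothety (cf., \cite[Theorem 2.3]{bk}), and its use here is close to that of the supporting simplices and strips in \cite{mau}. In section 3 we turn it into a generating function for polynomials which compute $V_K$ on an extremal disk. In section 4 we observe that two ellipses whose disks pass through one point, at the same parameter value, differ by a displacement with a fixed direction and a fixed sign. These two steps are what is new. The main theorem follows in section 5. In section 6 we use the same observation, together with invariance of domain, for symmetric and planar bodies, and we show by an example that the planar result fails in $\RR^3$. We do not revisit the results of \cite{blm} on smoothly bounded domains and on approximating sequences, since none of them is needed.

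\section{\bf Inscribed ellipses and the variational problem.}

For $a\in\RR^n$ and $v\in\CC^n$, set
$$f_{a,v}(\zeta):=a+v/\zeta+\bar v\zeta,\qquad E(a,v):=f_{a,v}(\partial\triangle)\subset\RR^n.$$
The set $E(a,v)$ is an ellipse, possibly degenerate, with center $a$. If $v\ne0$, then $f_{a,v}$ extends to a holomorphic map $\triangle\to\CC\PP^n$ sending $0$ to the point $[0:v]$ of the hyperplane at infinity $H_\infty$. For $|\lambda|=1$ we have
\begin{equation}\label{rot}
f_{a,v}(\lambda\zeta)=f_{a,\bar\lambda v}(\zeta),\qquad E(a,\lambda v)=E(a,v).
\end{equation}

Call $(a,v)$ \emph{inscribed} if $E(a,v)\subset K$, and put
$$A(v):=\{a:(a,v)\text{ is inscribed}\},\qquad B:=\{v:A(v)\neq\emptyset\}.$$
Since $f_{a,v}$ is real-linear in $(a,v)$, the inscribed pairs form a compact convex set. Hence $B$ is compact and convex. It is a neighborhood of $0$, and it is circled by (\ref{rot}). So $B$ is the closed unit ball of a norm $N$ on $\CC^n$.

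An inscribed pair $(a,v)$, or its disk $f_{a,v}$, is \emph{extremal} if $N(v)=1$. This is the variational problem of \cite[section 5]{blm}: among inscribed pairs $(a,\rho c)$ with $c\in\CC^n\setminus\{0\}$ fixed, the scale factor $\rho>0$ is to be maximal. We say that $K$ has \emph{unique extremals} if $A(v)$ is a single point for every $v\in\partial B$. Note that
\begin{equation}\label{int}
N(v)<1\iff\text{some translate of }E(0,v)\text{ lies in }\inte K.
\end{equation}
Indeed, an ellipse in $\inte K$ can be slightly dilated within $K$. Conversely, if $E(a,tv)\subset K$ with $t>1$, shrink it by the factor $1/t$ toward a point of $\inte K$.

\begin{lemma}\label{contact}
If $(a,v)$ is extremal, there are nonconstant real affine functions $\ell_1,\dots,\ell_m$ with $\sum\ell_j\equiv1$, each of which is nonnegative on $K$ and vanishes at some point of $E(a,v)$.
\end{lemma}

\begin{proof}
Translate so that $0\in\inte K$, and write $E=E(a,v)$. The polar body $P:=\{\xi\in\RR^n:\xi\cdot x\le1\text{ for all }x\in K\}$ is compact, and $x\in\inte K$ exactly when $\xi\cdot x<1$ for all $\xi\in P$. Let $T:=\{(\xi,x)\in P\times E:\xi\cdot x=1\}$, and let $S$ be the projection of $T$ to $P$. These sets are compact, and nonempty by (\ref{int}).

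Suppose $0$ is not in the convex hull of $S$. Then there is $d\in\RR^n$ with $\xi\cdot d<0$ on $S$, hence on an open neighborhood of $T$ in $P\times E$. Off this neighborhood, $\xi\cdot x$ is bounded by a constant less than $1$. So for small $\epsilon>0$ we have $\xi\cdot(x+\epsilon d)<1$ on all of $P\times E$. That is, $E+\epsilon d\subset\inte K$, contrary to (\ref{int}).

Thus $\sum t_j\xi_j=0$ for some $\xi_j\in S$ and $t_j>0$ with $\sum t_j=1$. Take $\ell_j(x):=t_j(1-\xi_j\cdot x)$.
\end{proof}

\section{\bf The extremal function on an extremal disk.}

\begin{theorem}\label{disk}
If $(a,v)$ is extremal, then
$$V_K(f_{a,v}(\zeta))=\log\frac1{|\zeta|},\qquad 0<|\zeta|<1.$$
\end{theorem}

\begin{proof}
Write $f=f_{a,v}$. If $u\in L(\CC^n)$ and $u\le0$ on $K$, then $u(f(\zeta))+\log|\zeta|$ is subharmonic and bounded above on $\triangle\setminus\{0\}$, so it extends subharmonically across $0$. It is at most $0$ on $\partial\triangle$, hence on $\triangle$. This gives $V_K(f(\zeta))\le\log(1/|\zeta|)$.

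For the reverse inequality, take the $\ell_j$ of Lemma \ref{contact}, extended to complex affine functions on $\CC^n$, and choose $\omega_j\in\partial\triangle$ with $\ell_j(f(\omega_j))=0$. The function $\theta\mapsto\ell_j(f(\omega_je^{i\theta}))$ is a nonnegative trigonometric polynomial of degree at most one that vanishes at $\theta=0$. It is therefore $2c_j(1-\cos\theta)$ for some $c_j\geq 0$, and so
$$\ell_j(f(\zeta))=c_j\Bigl(2-\frac{\zeta}{\omega_j}-\frac{\omega_j}{\zeta}\Bigr)=-c_j\frac{(\omega_j-\zeta)^2}{\omega_j\zeta}.$$
Since $\sum\ell_j\equiv1$, we have $\sum c_j\omega_j=\sum c_j/\omega_j=0$. Define
$$H(z,\zeta):=\sum_{j=1}^m\ell_j(z)\,\frac{\omega_j+\zeta}{\omega_j-\zeta},\qquad z\in\CC^n,\ \zeta\in\triangle.$$
Then $H$ is affine in $z$, and $H(z,0)=1$. For $x\in K$, the function $H(x,\cdot)$ is a convex combination of functions with positive real part, so
\begin{equation}\label{pos}
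\Re H(x,\zeta)>0,\qquad x\in K,\ \zeta\in\triangle.
\end{equation}
Along the extremal disk, on the other hand,
\begin{equation}\label{zero}
H(f(\zeta),\zeta)=\sum_jc_j\Bigl(\frac{\zeta}{\omega_j}-\frac{\omega_j}{\zeta}\Bigr)=0.
\end{equation}

Now expand, near $\zeta=0$,
$$H(z,\zeta)=1+\sum_{k\ge1}h_k(z)\zeta^k,\qquad \frac1{H(z,\zeta)}=\sum_{k\ge0}p_k(z)\zeta^k.$$
The $h_k$ are affine, $p_0=1$, and $p_k=-\sum_{i=1}^kh_ip_{k-i}$. Hence $p_k$ is a polynomial of degree at most $k$. For $x\in K$, the function $g=1/H(x,\cdot)$ has positive real part on $\triangle$ by (\ref{pos}), and $g(0)=1$. So for $k\ge1$ and $0<r<1$,
$$|p_k(x)|\,r^k=\Bigl|\frac1\pi\int_0^{2\pi}e^{-ik\theta}\Re g(re^{i\theta})\,d\theta\Bigr|\le\frac1\pi\int_0^{2\pi}\Re g(re^{i\theta})\,d\theta=2.$$
Letting $r\to1$ gives $|p_k|\le2$ on $K$; this is Carath\'eodory's coefficient inequality. By the definition of $V_K$, it follows that $V_K\ge\frac1k\log(|p_k|/2)$ on $\CC^n$.

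Finally, fix $\zeta_0\in\triangle\setminus\{0\}$ and let $z=f(\zeta_0)$. By (\ref{zero}), $1/H(z,\cdot)$ has a pole at $\zeta_0$, so its Taylor series at $0$ has radius of convergence at most $|\zeta_0|$. Therefore
$$V_K(z)\ge\limsup_{k\to\infty}\frac1k\log|p_k(z)|\ge\log\frac1{|\zeta_0|}.\qedhere$$
\end{proof}

\noindent{\bf Remark.} For $K=[-1,1]$ one finds $1/H=(1-\zeta^2)/(1-2z\zeta+\zeta^2)$, so the $p_k$, $k\geq1$, are twice the Chebyshev polynomials. In general, the hyperplanes $\{z:H(z,\zeta)=0\}$ play the part of the dual map of a stationary disk in \cite{lem1}.

\section{\bf Ellipses through a point, and the Robin function.}

By (\ref{rot}), it suffices to consider the points $f_{a,v}(r)$ with $0<r<1$. Put $s:=r+1/r>2$. Then
\begin{equation}\label{point}
f_{a,v}(r)=a+s\Re v+i(1/r-r)\Im v.
\end{equation}
Comparing real and imaginary parts, we obtain the following.

\begin{lemma}\label{slide}
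We have $f_{a',v'}(r)=f_{a,v}(r)$ if and only if $(a',v')=(a+sd,\,v-d)$ for some $d\in\RR^n$. In that case
\begin{equation}\label{key}
f_{a',v'}(e^{i\theta})=f_{a,v}(e^{i\theta})+(s-2\cos\theta)\,d\qquad\text{for all }\theta.
\end{equation}
\end{lemma}

The coefficient of $d$ in (\ref{key}) lies between $s-2>0$ and $s+2$. Since $K$ is convex, this lets us pass between translating an ellipse and deforming it with the point $f_{a,v}(r)$ held fixed. (A related comparison, for ellipses through a real point with a given tangent, is made in \cite{blmr}.) We use it first to recover the existence theorem of \cite{blm05}.

\begin{proposition}\label{onto}
Every $z\in\CC^n\setminus K$ equals $f_{a,v}(r)$ for some extremal pair $(a,v)$ and some $0<r<1$.
\end{proposition}

\begin{proof}
By (\ref{point}), for each $a\in\RR^n$ and $0<r<1$ the equation $f_{a,v}(r)=z$ has a unique solution $v=v(a,r)$. It is continuous in $r$ and tends to $0$ as $r\to0$. Taking $a\in\inte K$ and $r$ small, we see that $z=f_{a,v}(r)$ for some inscribed pair $(a,v)$ and some $r\in(0,1]$. By compactness of the set of inscribed pairs, there is such a representation with $r$ largest. Here $r<1$, because $z\notin K$.

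Suppose $(a,v)$ is not extremal. By (\ref{int}), $E(a,v)+(s+2)d\subset\inte K$ for some $d\in\RR^n$. By convexity, $E(a,v)+td\subset\inte K$ for $0<t\le s+2$. Let $(a',v')=(a+sd,v-d)$. Lemma \ref{slide} gives $v'=v(a',r)$ and $E(a',v')\subset\inte K$. Then $(a',v(a',r'))$ is inscribed for $r'$ slightly larger than $r$, a contradiction.
\end{proof}

\begin{corollary}\label{robin}
The function $e^{V_K}-N$ is bounded on $\CC^n$. Hence $\rho_K=\log N$ and $K_\rho=B$. An inscribed pair $(a,v)$ satisfies $V_K(f_{a,v}(\zeta))=\log(1/|\zeta|)$ on $\triangle\setminus\{0\}$ if and only if it is extremal.
\end{corollary}

\begin{proof}
On $K$ we have $V_K=0$. If $z\notin K$, write $z=f_{a,v}(r)$ as in Proposition \ref{onto}. Theorem \ref{disk} gives $e^{V_K(z)}=1/r=N(v/r)$, and $z-v/r=a+r\bar v$ is bounded independently of $z$. This proves the first assertion, and the second follows from it. If the stated identity holds for an inscribed pair, then $1/|\zeta|=N(v)/|\zeta|+O(1)$ as $\zeta\to0$, so $N(v)=1$. The converse is Theorem \ref{disk}.
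\end{proof}

The last assertion is the variational characterization \cite[Theorem 5.2]{blm}.

\section{\bf The Robin exponential map, case I: unique extremals.}

A \emph{center function} is a choice of $a(v)\in A(v)$ for each $v\in\partial B$, with $a(\lambda v)=a(v)$ when $|\lambda|=1$. Its \emph{Robin exponential map} is defined, as in \cite{blm}, by
$$F_K(v/\zeta):=f_{a(v),v}(\zeta),\qquad v\in\partial B,\ 0<|\zeta|\le1,$$
and by $F_K=\mathrm{id}$ on $H_\infty$. Explicitly,
\begin{equation}\label{F}
F_K(w)=a\Bigl(\frac{w}{N(w)}\Bigr)+w+\frac{\bar w}{N(w)^2},\qquad N(w)\ge1.
\end{equation}
Theorem \ref{disk} and Corollary \ref{robin} show that $V_K\circ F_K=\rho_K$ on $\CC^n\setminus K_\rho$. In particular, $F_K$ maps $\CC^n\setminus K_\rho$ into $\CC^n\setminus K$.

\begin{lemma}\label{closed}
If the center function is continuous, then $F_K:\CC\PP^n\setminus K_\rho\to\CC\PP^n\setminus K$ is a continuous closed map.
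\end{lemma}

\begin{proof}
The map (\ref{F}) is continuous, and $F_K(w)-w$ is bounded. So $F_K$ is continuous, hence closed, on the compact space $\{N\ge1\}\cup H_\infty$. It sends $\partial B$ into $K$, so the full preimage of $\CC\PP^n\setminus K$ is $\CC\PP^n\setminus K_\rho$. The restriction of a closed map to a full preimage is closed.
\end{proof}

We can now prove the main theorem of \cite{blm}.

\begin{theorem}\label{main}
Let $K\subset\RR^n$ be a convex body with unique extremals. Then $F_K$ is a homeomorphism of $\CC\PP^n\setminus K_\rho$ onto $\CC\PP^n\setminus K$. Thus the extremal disks, one through each point of $H_\infty$, form a continuous foliation of $\CC\PP^n\setminus K$, and $V_K$ is harmonic on the finite part of each leaf.
\end{theorem}

\begin{proof}
There is only one center function. Its graph is the compact set of all extremal pairs, so it is continuous. By Proposition \ref{onto}, $F_K$ is onto. By Lemma \ref{closed}, it remains to show that $F_K$ is one-to-one on $\CC^n\setminus K_\rho$.

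Suppose $F_K(v/r)=F_K(v'/r')$, where $v,v'\in\partial B$ and $r,r'\in(0,1)$. Applying $V_K$ gives $r=r'$. Write $a=a(v)$ and $a'=a(v')$. By Lemma \ref{slide}, $(a',v')=(a+sd,v-d)$ with $d\in\RR^n$. By (\ref{key}), the point $f_{a,v}(e^{i\theta})+(s-2)d$ lies on the segment from $f_{a,v}(e^{i\theta})$ to $f_{a',v'}(e^{i\theta})$. It therefore lies in $K$, for every $\theta$. So $a+(s-2)d\in A(v)=\{a\}$, whence $d=0$ and $v=v'$.

The leaves are the images under $F_K$ of the linear disks $\{[\zeta:v]:\zeta\in\triangle\}$, $v\in\partial B$, which foliate $\CC\PP^n\setminus K_\rho$.
\end{proof}

Lemma \ref{contact} also gives the uniqueness criterion of \cite[section 7]{blm}, which we state in terms of segments, as in \cite{blm15}.

\begin{corollary}
If $\partial K$ does not contain two nondegenerate segments on distinct parallel lines, then $K$ has unique extremals. In particular, Theorem \ref{main} applies to every strictly convex body.
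\end{corollary}

\begin{proof}
Suppose $v\in\partial B$ and $a,\,a+d\in A(v)$ with $d\ne0$. Take the $\ell_j$ for $(a,v)$, and points $x_j\in E(a,v)$ with $\ell_j(x_j)=0$. Since $x_j+d\in K$, the constants $\ell_j(x+d)-\ell_j(x)$ are nonnegative. Their sum is $0$, so each is $0$. Thus the segment $[x_j,x_j+d]$ lies in $K\cap\{\ell_j=0\}\subset\partial K$. These segments are not all on one line, for then $\sum\ell_j$ would vanish on that line.
\end{proof}

\section{\bf The Robin exponential map, case II: symmetric sets of centers.}

When extremals are not unique, a center function has to be chosen. The following criterion covers both of the canonical choices considered in \cite{blm}.

\begin{theorem}\label{sym}
Suppose the center function is continuous and, for every $v\in\partial B$, the set $A(v)$ is symmetric about $a(v)$. Then $F_K$ is a homeomorphism of $\CC\PP^n\setminus K_\rho$ onto $\CC\PP^n\setminus K$.
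\end{theorem}

\begin{proof}
As in the proof of Theorem \ref{main}, a failure of injectivity gives $v,v'\in\partial B$ whose centers $a=a(v)$, $a'=a(v')$ satisfy $(a',v')=(a+sd,v-d)$ with $s>2$ and $d\in\RR^n\setminus\{0\}$. By symmetry there are $\beta,\beta'\ge0$ such that
$$a+td\in A(v)\iff|t|\le\beta,\qquad a'+td\in A(v')\iff|t|\le\beta'.$$
Since $E(a'+\beta'd,v')\subset K$, (\ref{key}) shows that $f_{a,v}(e^{i\theta})+(\beta'+s-2\cos\theta)d\in K$ for all $\theta$. By convexity, $a+(\beta'+s-2)d\in A(v)$, so $\beta>\beta'$. Exchanging the two pairs replaces $d$ by $-d$ and gives $\beta'>\beta$, a contradiction.

So $F_K$ is one-to-one. As in \cite[Proposition 10.1]{blm}, we now use invariance of domain: a continuous injection between manifolds of equal dimension is open. By Lemma \ref{closed}, the image of $F_K$ is both open and closed in the connected set $\CC\PP^n\setminus K$. Hence $F_K$ is onto, and it is a homeomorphism.
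\end{proof}

If $K=-K$, then $A(v)=-A(v)$, and the choice $a\equiv0$ gives the foliation of \cite{lun} and \cite{bar}. If $n=2$ and $v\in\partial B$, then $A(v)$ has empty interior by (\ref{int}), so it is a segment or a point. This leads to \cite[Theorem 10.2]{blm}.

\begin{corollary}\label{plane}
Let $K\subset\RR^2$ be any convex body, and let $a(v)$ be the midpoint of $A(v)$. Then $F_K$ is a homeomorphism of $\CC\PP^2\setminus K_\rho$ onto $\CC\PP^2\setminus K$.
\end{corollary}

\begin{proof}
Only the continuity of the midpoint needs proof. Let $v_k\to v$ in $\partial B$. It suffices to show that $A(v_k)\to A(v)$ in the Hausdorff metric. By compactness, every neighborhood of $A(v)$ contains $A(v_k)$ for large $k$. This settles the case where $A(v)$ is a point. If $A(v)$ is a nondegenerate segment, it remains to show that each point $b$ in its relative interior lies in $A(v_k)$ for large $k$.

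Choose $d\in\RR^2\setminus\{0\}$ with $b\pm2d\in A(v)$. For complex $\mu$ with $|\mu|\le1$,
$$f_{b,v+\mu d}(e^{i\theta})=f_{b,v}(e^{i\theta})+2\Re(\mu e^{-i\theta})\,d\in K,$$
so $b\in A(v+\mu d)$. The convex function $\mu\mapsto N(v+\mu d)$ is thus at most $1$ on $\triangle$. It equals $1$ at $0$, so it is identically $1$ on $\triangle$. In particular $d\notin\CC v$, and $v,d$ form a basis of $\CC^2$. For large $k$ we may then write $v_k=\lambda_k(v+\mu_kd)$ with $|\mu_k|<1$. Taking norms gives $|\lambda_k|=1$, so $b\in A(v_k)$ by (\ref{rot}).
\end{proof}

In \cite{blm} it is shown that the barycenter of $A(v)$ can be discontinuous when $n=3$, and it is left open whether the restriction to the plane is essential. We close by noting that it is, for every choice of centers. A convex body in $\RR^3$ with a similar obstruction, for unit segments, appears in \cite[Theorem 1.5]{jan}.

\medskip

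\noindent{\bf Example.} Let $K\subset\RR^3$ be the convex hull of
$$\Gamma:=\{x:\ x_1^2+x_2^2=1,\ x_3=\pm1,\ x_1x_2x_3\ge0\}.$$
For $0<|\phi|<\pi/2$, let $u_\phi=(\cos\phi,\sin\phi,0)$ and $e_\phi=(0,0,\operatorname{sgn}\phi)$. The ellipse $E(a,u_\phi/2)$ is the segment with endpoints $a\pm u_\phi$. The body $K$ projects onto the unit disk of the $(x_1,x_2)$-plane, and $\pm(\cos\phi,\sin\phi)$ are extreme points of that disk. So the only points of $K$ above them are those of $\Gamma$, namely $e_\phi\pm u_\phi$. It follows that $N(u_\phi/2)=1$ and $A(u_\phi/2)=\{e_\phi\}$. For any center function, (\ref{F}) now gives
$$F_K(u_\phi)=e_\phi+\tfrac54u_\phi,$$
which has different limits as $\phi\to0^+$ and $\phi\to0^-$. The common limit $(1,0,0)$ of the points $u_\phi$ has norm $N=2$, so it lies outside $K_\rho$. Hence no Robin exponential map of $K$ is continuous on $\CC\PP^3\setminus K_\rho$.

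\begin{thebibliography}{99}

\bibitem{bar} M. Baran, Plurisubharmonic extremal functions and complex foliations for the complement of convex sets in $\RR^n$, \emph{Michigan Math. J.} 39 (1992), 395--404.

\bibitem{bk} R. Brandenberg and S. K\"onig, No dimension independent core-sets for containment under homothetics, arXiv:1010.4229.

\bibitem{blm05} D. Burns, N. Levenberg and S. Ma`u, Pluripotential theory for convex bodies in $\RR^N$, \emph{Math. Z.} 250 (2005), 91--111.

\bibitem{blm} D. Burns, N. Levenberg and S. Ma`u, Exterior Monge-Amp\`ere solutions, arXiv:math/0607643. Statement numbers refer to the version of July 2006.

\bibitem{blm15} D. Burns, N. Levenberg and S. Ma`u, Extremal functions for real convex bodies, \emph{Ark. Mat.} 53 (2015), 203--236.

\bibitem{blmr} D. Burns, N. Levenberg, S. Ma`u and Sz. R\'ev\'esz, Monge-Amp\`ere measures for convex bodies and Bernstein-Markov type inequalities, arXiv:0705.1095.

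\bibitem{jan} B. Janzer, Rotation inside convex Kakeya sets, arXiv:2209.09728.

\bibitem{lem1} L. Lempert, La m\'etrique de Kobayashi et la repr\'esentation des domaines sur la boule, \emph{Bull. Soc. Math. France} 109 (1981), 427--474.

\bibitem{lem2} L. Lempert, Symmetries and other transformations of the complex Monge-Amp\`ere equation, \emph{Duke Math. J.} 52 (1985), 869--885.

\bibitem{lun} M. Lundin, The extremal PSH for the complement of convex, symmetric subsets of $\RR^N$, \emph{Michigan Math. J.} 32 (1985), 197--201.

\bibitem{mau} S. Ma`u, Extremal functions for real convex bodies: simplices, strips, and ellipses, arXiv:1908.07118.

\end{thebibliography}

\end{document}
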